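\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\operatorname{vol}}

\title{\bf The pinning threshold of bistable reaction-diffusion systems on sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Diffusively coupled bistable elements form stationary patterns when the fronts between their two stable states become pinned. Pinning conditions have been derived for regular and periodic trees, while sparse random networks have been described only approximately. Here, the pinning threshold is determined for cubic bistable systems on sparse Erd\H{o}s-R\'enyi networks and on scale-free networks with given expected degrees. We prove that, on the giant component of a network with $N$ nodes, stable nonuniform states exist for all diffusion constants $D$ up to $(1+o(1))(\ln N/\gamma_*)^2$ and not beyond. The constant $\gamma_*$ is the value of a one-dimensional variational problem. For large $D$ below the threshold, the largest pinned pattern occupies a fraction $\exp[-(\gamma_*+o(1))\sqrt D]$ of the nodes, and the same law gives the logarithm of the number of patterns per node. These patterns are supported by rare irregular trees and are absent from the mean-field theory.

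\section*{Introduction}

In a discrete bistable medium, a front can stay at rest within a whole range of parameters \cite{keener}. On a network, such pinning produces stable patterns in which both states coexist. They are abundant when the coupling is weak \cite{mackay,stehlik17}, and they disappear from any finite connected network when it is strong enough \cite{caputo}. Kouvaris, Kori and Mikhailov \cite{kkm} asked how pinning depends on the network architecture. They derived approximate pinning conditions for regular trees at weak diffusion and applied them locally to random networks. They also described extended patterns on Erd\H{o}s-R\'enyi (ER) and scale-free networks by a mean-field equation, with the mean field taken from simulations.

The theory for trees has since become rigorous. Regions of pinning and propagation were established for regular trees \cite{hjss}, including the limit of strong diffusion \cite{hj} and an exactly solvable piecewise linear model \cite{stehlik24}. They were recently extended to periodic trees \cite{hssy}. For random networks, a self-consistent mean-field approximation is available for a related coupling \cite{kundu}, and steady states on dense networks can be obtained from graphon limits \cite{bhw}. None of these works determines the diffusion constants for which a sparse random network supports a stable pattern.

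The present study answers this question to leading order in the network size, without any approximation of the dynamics. The mechanism is that of a dumbbell domain, where a narrow neck protects a region in one state from surroundings in the other \cite{matano}. The scales involved can be anticipated from linear theory. Long paths give the ER giant component a mixing time of order $(\ln N)^2$ \cite{fr,bkw}, and they produce a Lifshitz tail in the Laplacian spectrum \cite{lifshitz,hmt}. Together with the classical spectral criterion for homogenization \cite{chs}, the mixing bound excludes patterns on ER networks beyond some multiple of $(\ln N)^2$. We obtain the sharp threshold of the nonlinear problem, as well as the size and the number of patterns below it. The main tool is a discrete rearrangement in the spirit of Talenti \cite{talenti}, which reduces a pinned domain of arbitrary shape to a one-dimensional profile.

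\subsection*{Bistable systems on networks}

On a connected undirected network with adjacency matrix $T_{ij}$, we consider
\begin{equation}\label{model}
\dot u_i=F_i(u)=f(u_i)+D\sum_jT_{ij}(u_j-u_i),\qquad f(u)=u(1-u)(u-a),
\end{equation}
with $0<a<1$ and $0\le u_i\le1$. This is the Schl\"ogl model used in \cite{kkm} after rescaling. If its roots are $r_1<r_2<r_3$, then $a=(r_2-r_1)/(r_3-r_1)$, and the original diffusion constant is $(r_3-r_1)^2D$. Note that $|f|,|f'|\le1$ on $[0,1]$. A node is \emph{active} if $u_i>a$. The substitution $u\to1-u$, $a\to1-a$ exchanges the two stable states. A vector $v$ is a \emph{subsolution} if all $F_i(v)\ge0$, and a \emph{supersolution} if all $F_i(v)\le0$.

For a set $S$ of nodes, $e(S)$ is the number of links inside $S$, $\partial S$ is the set of links leaving $S$, and $\vol S=e(S)+|S|$. Summing \eqref{model} over $S$, we see that every stationary state obeys the flux balance
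\begin{equation}\label{flux}
D\sum_{i\in S,\ j\notin S}T_{ij}(u_i-u_j)=\sum_{i\in S}f(u_i).
\end{equation}
The difference $u_i-u_j$ is called the \emph{drop} along the link from $i$ to $j$.

Random networks are generated as in \cite{nr}. Nodes $1,\dots,N$ carry weights $\kappa_i$, and distinct nodes are linked independently with probabilities
\begin{equation}\label{pij}
p_{ij}=1-e^{-\kappa_i\kappa_j/\Omega},\qquad \Omega=\sum_i\kappa_i .
\end{equation}
We write $\kappa(S)=\sum_{i\in S}\kappa_i$. The weights may depend on $N$ and are bounded below by a constant $\kappa_{\min}>0$. Their empirical distribution converges to that of a random variable $\kappa$, their mean converges to $\langle\kappa\rangle<\infty$, and $\langle\kappa\rangle<\langle\kappa^2\rangle\le\infty$. The choice $\kappa_i=-N\ln(1-c/N)$ gives the ER network with mean degree $c>1$. Power-law weights give scale-free networks with any degree exponent larger than $2$.

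Equation \eqref{model} is studied on the giant component $G$, which has $n$ nodes. The mean activity is $Q=n^{-1}\sum_{i\in G}u_i$. An event holds \emph{with high probability} (whp) if its probability tends to one as $N\to\infty$. Two structural properties are used (see Methods).
\begin{itemize}
\item[(N1)] The ratio $n/N$ converges in probability to a positive constant. For each $\beta>0$ there is $\eta>0$ such that whp $|\partial S|\ge\eta n$ for all $S\subset G$ with $\beta n\le|S|\le(1-\beta)n$.
\item[(N2)] There is a constant $C$ such that whp $\vol S\le C\kappa(S)$ for all $S$.
\end{itemize}

\section*{Results}

\subsection*{The pinning threshold}

The network enters the results through the functions
\begin{equation}\label{H}
g(z)=\frac{\langle\kappa e^{-\kappa(1-z)}\rangle}{\langle\kappa\rangle},\qquad
H(y)=\sup_{0<z<1}\Big[(1-y)\ln\frac{z}{g(z)}-y\ln g'(z)\Big].
\end{equation}
On $[0,1]$, the function $H$ is positive, continuous, convex and nondecreasing (see Methods). For ER networks,
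\[
H(y)=c-1-\ln c+y+(1-y)\ln(1-y).
\]
A \emph{profile} consists of a number $M>0$, a measurable function $y:[0,M]\to[0,1]$, and a solution of
\begin{equation}\label{ode}
w'=-y\Phi,\qquad \Phi'=f(w),\qquad a<w(0)<1,\quad \Phi(0)=0,\quad w(M)=0,
\end{equation}
such that $\Phi\ge0$ on $[0,M]$. We define
\begin{equation}\label{gamma}
\gamma=\gamma(a)=\inf_{\text{profiles}}\int_0^MH(y(\tau))\,d\tau,\qquad \gamma_*=\gamma(\min\{a,1-a\}).
\end{equation}
The variable $\tau$ counts the nodes of a pinned domain, in units of $\sqrt D$ and in the order of decreasing activity $w$. The diffusive flux is $\Phi$, and $y$ is the fraction of nodes lying on the path that carries the front. The integral measures how rare such a structure is in the network.

\begin{theorem}\label{T1}
Fix $\varepsilon>0$. With high probability, system \eqref{model} on $G$ has an asymptotically stable nonuniform stationary state for every
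\[
0<D\le(1-\varepsilon)(\ln N/\gamma_*)^2,
\]
and has no Lyapunov stable nonuniform stationary state for any
\[
D\ge(1+\varepsilon)(\ln N/\gamma_*)^2 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Fix a small $\varepsilon>0$ and any sequence $D_N\to\infty$. With high probability, the following holds simultaneously for all $D\ge D_N$.
\begin{itemize}
\item[(i)] Every stable stationary state has $Q<\varepsilon$ or $Q>1-\varepsilon$.
\item[(ii)] If $\sqrt D\ge(1+\varepsilon)\ln N/\gamma$, every solution with $Q(0)\le a-\varepsilon$ converges to $u\equiv0$.
\item[(iii)] Let $\sqrt D\le(1-\varepsilon)\ln N/\gamma$. Among the stable stationary states with $Q<\varepsilon$, let $n_{\max}$ be the largest number of active nodes, and $\mathcal N$ the number of distinct sets of active nodes. Then
\[
Ne^{-(\gamma+\varepsilon)\sqrt D}\ \le\ n_{\max},\ \ln\mathcal N\ \le\ Ne^{-(\gamma-\varepsilon)\sqrt D}.
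\]
Moreover, $G$ contains a tree of $O(\sqrt D)$ nodes such that, if $u=1$ on this tree initially, one of its nodes remains active forever.
\end{itemize}
\end{theorem}

By symmetry, (ii) and (iii) also describe passive domains on an active background, with $\gamma(1-a)$ in place of $\gamma(a)$. Thus, any activation with $Q(0)\ge a+\varepsilon$ takes over every node when $\sqrt D$ exceeds $(1+\varepsilon)\ln N/\gamma(1-a)$. Below $(1-\varepsilon)\ln N/\gamma(1-a)$, the front can remain pinned even if all nodes outside one small tree have been activated.

The function $\gamma(a)$ is nondecreasing, so that $\gamma_*=\min\{\gamma(a),\gamma(1-a)\}$. With $I=H(0)$ and $\lambda=\min_{0<y\le1}H(y)/y$, it obeys the explicit bounds (see Methods)
\begin{equation}\label{bounds}
\pi\ \le\ \frac{(1-a)\,\gamma(a)}{\sqrt{I\lambda}}\ \le\ 4+\frac{8}{1-a^2}\sqrt{\frac{a^3(2-a)}6}\,.
\end{equation}
The right side is below $6$ for $a\le1/2$. For ER networks, $I=c-1-\ln c$ and $\lambda=-\ln\mu$, where $\mu<1$ solves $\mu e^{-\mu}=ce^{-c}$.

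\subsection*{Front pinning in irregular trees}

We first give a sufficient condition for pinning. Fix an integer $q$, a number $h>0$ and $y_1,\dots,y_q\in(0,1)$. A \emph{chain} at scale $R$ is a tree with a distinguished path, the spine, which has the following properties.
\begin{itemize}
\item The spine consists of $q$ consecutive segments with $\ell_j=\lfloor y_jhR\rfloor$ nodes.
\item The block $B_j$, formed by segment $j$ and all its side branches, has $m_j$ nodes, where $|m_j-hR|\le h^2R$.
\item The tree is joined to the rest of the network by a single link, which leads from the last node of the spine to a node called the base.
\end{itemize}
The first node of the spine is the tip. The shapes of the side branches are arbitrary.

\begin{lemma}\label{Lchain}
For every $\varepsilon>0$, there are $q,h,y_j$ with $h\sum_jH(y_j)\le\gamma+\varepsilon$ and the following property. For all large $D$, every chain at scale $R=\lfloor\sqrt D\rfloor$ carries a subsolution with values in $[0,1)$ that vanishes outside the chain and exceeds $a$ at the tip.
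\end{lemma}

\begin{proof}
Take a profile whose integral is less than $\gamma+\varepsilon$. We have $\Phi(M)>0$, because the rest point $(0,0)$ of \eqref{ode} cannot be reached in finite time. Hence we can increase $M$ slightly, with $y=1$ on the added interval, so that $w(M)<0$. Next, replace $y$ by $\eta+(1-2\eta)y$ and the second equation by $\Phi'=f(w)-\eta$, keeping the initial data. By continuous dependence, for small $\eta>0$ we still have $w<1$, $w(M)<0$ and $\int H(y)<\gamma+\varepsilon$. Put $h=M/q$, and let $y_j$ be the average of $y$ over $[(j-1)h,jh]$. Jensen's inequality gives $h\sum_jH(y_j)\le\gamma+\varepsilon$.

Assign the source $\rho_i=f(w(jh))-\eta$ to each node $i\in B_j$. Define $v$ on the chain and its base by $v_{\rm tip}=w(0)$ and
\[
D\sum_kT_{ik}(v_i-v_k)=\rho_i\qquad\text{for all $i$ in the chain}.
\]
On a tree, this means that the drop along a link directed to the base is $1/D$ times the sum of the sources which this link separates from the base. In the following estimates, the constants do not depend on $q$, and $D$ is large compared with $q$.

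For a spine link leaving a node of $B_j$, the sum of the sources is $\sqrt D\,[\Phi(jh)+O(h)]$. The total drop along the $\ell_j$ such links is therefore
\[
y_jh\,\Phi(jh)+O(h^2)=w((j-1)h)-w(jh)+O(h^2).
\]
Along a side branch, $v$ changes by $O(m_j^2/D)=O(h^2)$. Consequently, $v=w(jh)+O(h)$ on $B_j$ and $v_{\rm base}=w(M)+O(h)$. For large $q$, it follows that $v<1$, $v_{\rm base}<0$ and $f(v_i)\ge\rho_i$.

Now take $\max(v,0)$ on the chain and $0$ elsewhere. At a node with a positive value, the neighbors have only been raised, so $F_i\ge f(v_i)-\rho_i\ge0$. At a node with value zero, $F_i\ge0$ is obvious.
\end{proof}

The converse statement says that no other structure, with or without loops, pins a front at a lower cost. Given $K$, $\delta$, $b$ and $\varepsilon$, a \emph{trap} at scale $R$ is a connected set $S$ with $\kappa(S)\le KR$ that admits a partition into at most $1/\delta$ nonempty blocks $B_j$ and a self-avoiding path in $S$ such that
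\begin{itemize}
\item at most $b$ links leave $S$ or join different blocks;
\item $\sum_jm_jH(\ell_j/m_j)\ge(\gamma-\varepsilon)R$, where $m_j=|B_j|$ and $\ell_j$ is the number of path nodes in $B_j$.
\end{itemize}
This notion depends only on the network. A connected component $S$ of a level set $\{u>s\}$ is called \emph{light} if $\kappa(S)\le KR$, and \emph{heavy} otherwise.

\begin{lemma}\label{Ltrap}
For every $K$ and $\varepsilon>0$, there are $\delta\in(0,a/4)$ and $b$ such that the following holds for all large $R$ and all $D\ge R^2$. Assume (N2) and $n>CKR$, and let $u$ be stationary. Then every active node in a light component of $\{u>2\delta\}$ belongs to a trap.
\end{lemma}

\begin{proof}
Put $K_1=CK$. We take $\delta$ small, with $1/\delta$ an integer, and then $R$ large. Let $S'$ be the light component. It has at most $K_1R$ nodes and at most $K_1R$ internal links.

\emph{Choice of the blocks.} Apply \eqref{flux} to the sets $\{i\in S':u_i\ge s\}$. All drops on the left side are nonnegative. Hence every link with an end in $S'$ satisfies
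\begin{equation}\label{smalldrop}
|u_i-u_j|\le K_1/R<\delta .
\end{equation}
Next, multiply the stationary equation by $u_i-2\delta$ and sum over $S'$. The boundary terms are nonnegative, so the sum of $(u_i-u_j)^2$ over the links inside $S'$ is at most $|S'|/D\le K_1/R$. By the Cauchy-Schwarz inequality, the sum of $|u_i-u_j|$ over these links is at most $K_1$. This sum is the integral over $s$ of the number of links crossing the level $s$. Therefore each interval $(k\delta,(k+1)\delta)$, $3\le k<1/\delta$, contains a level $s_k$ crossed by at most $K_1/\delta$ links of $S'$.

Let $S\subset S'$ be the component of $\{u>s_3\}$ containing the given active node. By \eqref{smalldrop}, all links of $\partial S$ lie inside $S'$. Cutting $S$ at the levels $s_k$ gives at most $1/\delta$ blocks, and $u$ varies by at most $2\delta$ on each. At most $b=K_1/\delta^2$ links leave $S$ or join different blocks. Since $S\ne G$, we can choose a self-avoiding path in $S$ from a node where $u$ is maximal to an end of a link in $\partial S$.

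\emph{Rearrangement.} Order the values on $S$ as $u_{(1)}\ge\dots\ge u_{(m)}$. Put $M=m/R\le K_1$ and
\[
w(\tau)=u_{(k)}\ \text{ for }\ \frac{k-1}R\le\tau<\frac kR,\qquad w(M)=u_{(m)},\qquad \Phi(\tau)=\int_0^\tau f(w).
\]
Then $w(0)>a$, and $w(M)\le5\delta$ by \eqref{smalldrop}. Each block corresponds to an interval $\Delta_j$ of length $m_j/R$, on which we put $y=\ell_j/m_j$. Apply \eqref{flux} to the first $k$ nodes. This shows that $\Phi\ge0$, and that a link descending from the $k$th node has a drop of at most $\Phi(k/R)/R$.

The path, continued by its link in $\partial S$, descends through the whole range of values on $B_j$. By \eqref{smalldrop}, links starting in higher blocks cover at most $K_1/R$ of this range. The rest must be covered by the $\ell_j$ links leaving the path nodes of $B_j$. Since $S$ is connected, the gap between successive blocks is also at most $K_1/R$. The decrease $d_j$ of $w$ between the ends of $\Delta_j$ thus satisfies
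\begin{equation}\label{dj}
d_j\le\frac{\ell_j}R\max_{\Delta_j}\Phi+\frac{2K_1}R\le\int_{\Delta_j}y\Phi+|\Delta_j|^2+\frac{2K_1}R ,
\end{equation}
where $|\Phi'|\le1$ has been used. We also have $d_j\le3\delta$.

Let $\tau_1<\tau_2$. Use the bound $d_j\le3\delta$ for the blocks containing $\tau_1$ and $\tau_2$, and for the at most $K_1/\sqrt\delta$ blocks with $|\Delta_j|>\sqrt\delta$. Use \eqref{dj} for the other blocks between $\tau_1$ and $\tau_2$. For large $R$, this gives
\begin{equation}\label{approx}
w(\tau_1)-w(\tau_2)\le\int_{\tau_1}^{\tau_2}y\Phi+4K_1\sqrt\delta+7\delta .
\end{equation}

\emph{Passage to a profile.} It remains to show that, for small $\delta$, the stated properties of $M,w,\Phi,y$ imply $\int_0^MH(y)\ge\gamma-\varepsilon$. Otherwise, there is a sequence of counterexamples with $\delta\to0$. Extend them to $[0,K_1]$ by keeping $w$ constant and setting $y=0$. Along a subsequence, $M$ converges, $w$ converges pointwise by Helly's theorem, $\Phi$ converges uniformly, and $y$ converges weakly in $L^2$.

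The limit has $w(0)\ge a$, $w(M)=0$ and $\Phi\ge0$ on $[0,M]$, and it satisfies \eqref{approx} with $\delta=0$. Hence $w$ is Lipschitz, and $w'=-\tilde y\Phi$ with $0\le\tilde y\le y$. The values $w(0)=a$ and $w(0)=1$ are impossible, because they are rest points of \eqref{ode}. So the limit, with $\tilde y$, is a profile. Since $H$ is nondecreasing and convex, weak lower semicontinuity gives $\int H(\tilde y)\le\int H(y)\le\gamma-\varepsilon$. This contradicts \eqref{gamma}.
\end{proof}

\subsection*{Range of validity of the mean-field description}

In the mean-field theory of \cite{kkm}, a node of degree $k\ge1$ obeys $\dot u=f(u)+Dk(\bar Q-u)$, where $\bar Q$ is the degree-weighted mean of $u$. For $D\ge1/3>\max f'$, the right side decreases in $u$. At its unique zero, $u-\bar Q$ has the sign of $f(\bar Q)$ for every $k$. Self-consistency then forces $u\equiv\bar Q$. The next lemma confirms this prediction for most of the nodes.

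\begin{lemma}\label{Lbulk}
For every small $\varepsilon>0$, there is $D_0$ such that whp the following holds for all $D\ge D_0$.
\begin{itemize}
\item[(a)] In every stationary state, $Q$ is within $\varepsilon$ of $0$, $a$ or $1$. In the middle case, the state is unstable.
\item[(b)] If $Q(0)\le Q_0$ with $\varepsilon\le Q_0\le a-\varepsilon$, then $Q(t)\le Q_0+\varepsilon/2$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=n^{-1}\sum_i(u_i-Q)^2$ and $\mathcal E=n^{-1}\sum_{\rm links}(u_i-u_j)^2$. Fix $\beta>0$, and let $s_-\le s_+$ be the quantiles of $u$ of orders $\beta/2$ and $1-\beta/2$. By (N1), each level between them is crossed by at least $\eta n$ links. There are $O(n)$ links, so
\[
\eta\,(s_+-s_-)\le n^{-1}\sum_{\rm links}|u_i-u_j|=O(\sqrt{\mathcal E}).
\]
At most $\beta n$ values lie outside $[s_-,s_+]$. Therefore $V\le\beta+C_\beta\mathcal E$ for all $u$, with a constant $C_\beta$.

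For $D\ge2C_\beta$, we obtain $\dot V\le-2D\mathcal E+2V\le-(D/C_\beta)(V-2\beta)$. Consequently,
\[
V(t)\le2\beta+e^{-Dt/C_\beta},\qquad |\dot Q-f(Q)|\le\sqrt V\le\sqrt{2\beta}+e^{-Dt/(2C_\beta)} .
\]
A stationary state thus has $V\le2\beta$ and $|f(Q)|\le\sqrt{2\beta}$. The Rayleigh quotient of its symmetric Jacobian matrix on the constant vector is $f'(Q)-3V$, which is positive when $Q$ is near $a$ and $\beta$ is small. This proves (a).

For (b), choose $\beta$ so that $f\le-\sqrt{2\beta}$ on $[\varepsilon,a-\varepsilon/2]$. Within this interval, $Q$ can increase by at most $2C_\beta/D$, which is less than $\varepsilon/2$ for large $D$.
\end{proof}

We next show that heavy components contribute little to a pattern. Given $\alpha,\eta,K>0$, call a connected set $S$ \emph{thin} if
\[
|S|\le\alpha N,\qquad \kappa(S)>KR,\qquad |\partial S|\le\eta\kappa(S).
\]
Let $Z_R$ be the sum of $\kappa(S)$ over all thin sets.

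\begin{lemma}\label{Lheavy}
Assume (N2), fix $\delta\in(0,a/4)$, and let $D$ be large. Let $u$ be stationary with $|\{u>\delta\}|\le\alpha N$. Denote its set of active nodes by $A$, and the set of active nodes in light components of $\{u>2\delta\}$ by $A_0$. Then
\begin{equation}\label{A}
|A|\le2|A_0|+2CZ_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $U(s)$ be the union of the heavy components of $\{u>s\}$. This set grows as $s$ decreases. Put $U_0=U(2\delta)$, so that $|A|\le|A_0|+|U_0|$. If \eqref{A} fails, then $|U_0|>|A_0|$ and $\kappa(U_0)>2Z_R$. In particular, $|A|\le2\vol U_0$.

For $\delta\le s\le2\delta$, at least half of the weight of $U=U(s)$ now lies in components that are not thin. Hence
\[
|\partial U|\ge\eta\kappa(U)/2\ge2\beta\vol U,\qquad \beta=\eta/(4C).
\]
Since $f(u_i)\le0$ outside $A$, equation \eqref{flux} shows that the positive drops along $\partial U$ sum to at most $|A|/D$. At least half of them are therefore no larger than $\Delta=2\vol U_0/(\beta D\vol U)$. These links lie inside $U(s-\Delta)$, and so $\vol U(s-\Delta)\ge(1+\beta)\vol U(s)$.

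Iterate this step, starting from $s=2\delta$. The decrements $\Delta$ sum to at most $2(1+\beta)/(\beta^2D)$, which is less than $\delta$ for large $D$. The iteration never stops, and the volumes grow without bound. This is impossible in a finite network.
\end{proof}

\subsection*{Stationary patterns in random networks}

To apply these conditions, we need to know how often the relevant subnetworks occur. The following estimates are proved in Methods.

\begin{lemma}\label{Lcount}
There are $\alpha,\eta,K>0$ with the following property. Fix a small $\varepsilon>0$, the corresponding parameters in Lemmas~\ref{Lchain} and~\ref{Ltrap}, and a sequence $R_N\to\infty$. Then whp, for all integers $R_N\le R\le\lceil2\ln N/\gamma\rceil$:
\begin{itemize}
\item[(a)] $Z_R\le Ne^{-(\gamma+1)R}$;
\item[(b)] at most $Ne^{-(\gamma-3\varepsilon)R}$ nodes belong to traps;
\item[(c)] if $R\le\ln N/(\gamma+3\varepsilon)$, then $G$ contains at least $Ne^{-(\gamma+2\varepsilon)R}$ disjoint chains.
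\end{itemize}
Also, for each fixed $m$, whp $G$ contains two disjoint stars with $m$ leaves, each joined to the rest of the network by a single link at its center.
\end{lemma}

We also use an elementary principle (see Methods):
\begin{itemize}
\item[(P)] If a subsolution lies below a supersolution and neither is stationary, there is an asymptotically stable stationary state between them.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (i) is Lemma~\ref{Lbulk}(a). Apply the other lemmas with a number $\varepsilon'\ll\varepsilon$, and put $R=\min\{\lfloor\sqrt D\rfloor,\lceil2\ln N/\gamma\rceil\}$.

\emph{Upper bounds.} Let $u$ be stationary with $Q\le a-\varepsilon/2$. By Lemma~\ref{Lbulk}(a), used with a smaller tolerance, $Q<\min(\varepsilon,\alpha\delta)$. Thus $|\{u>\delta\}|\le\alpha N$. Lemmas~\ref{Ltrap}, \ref{Lheavy} and~\ref{Lcount} give
\[
|A|\le n_0:=Ne^{-(\gamma-4\varepsilon')R}.
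\]
In case (ii), $n_0<1$ and no node is active. Then all $f(u_i)\le0$, while $\sum_if(u_i)=0$. So every $f(u_i)$ vanishes, $u$ is harmonic and hence constant, and $u\equiv0$. Every solution converges to a stationary state (see Methods), so (ii) follows from Lemma~\ref{Lbulk}(b).

In case (iii), we obtain $n_{\max}\le n_0$. Counting all sets of at most $n_0$ nodes gives $\ln\mathcal N\le n_0\ln(eN/n_0)\le n_0(1+\gamma R)$. These are the required upper bounds.

\emph{Existence.} In case (iii), choose $J=\lceil Ne^{-(\gamma+2\varepsilon')R}\rceil$ disjoint chains. For a nonempty family $\Sigma$ of them, let $v_\Sigma$ be the maximum of their subsolutions from Lemma~\ref{Lchain}. It is a subsolution with mean $O(JR/N)=o(1)$. It is not stationary, since it vanishes at some nodes but not everywhere. Comparison with the subsolution on a single chain proves the last assertion of (iii).

Consider all states $u\ge v_\Sigma$ whose trajectories satisfy $Q(t)\le a/2$ for all $t\ge0$. This set is compact and forward invariant. By Lemma~\ref{Lbulk}(b), it contains every $u\ge v_\Sigma$ with $Q\le a/4$. Minimize the energy \eqref{energy} over it. The minimizer is stationary, so it has $Q<\varepsilon$, and it lies strictly between $v_\Sigma$ and $1$. It is therefore a local minimum of the energy and is asymptotically stable. Taking all $J$ chains, we obtain $n_{\max}\ge J$.

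\emph{Number of patterns.} There are finitely many stationary states. Among the asymptotically stable ones with $u\ge v_\Sigma$ and $Q<\varepsilon$, choose one, $u_\Sigma$, that is minimal in the componentwise order. Every component of $\{u_\Sigma>2\delta\}$ meets a chain of $\Sigma$. Indeed, otherwise we could lower $u_\Sigma$ to $2\delta$ on that component. Since $f(2\delta)<0$, this would give a nonstationary supersolution above $v_\Sigma$, and (P) would contradict minimality.

Let $\Sigma$ consist of $k=\lfloor J/R^3\rfloor$ chains. There are then $O(kR)$ components, and each light one has $O(R)$ nodes. Hence $|A_0|=O(J/R)$. Since $Z_R=o(J)$, inequality \eqref{A} gives $|A|\le J/4$. On the other hand, $A$ contains the tips of all chains in $\Sigma$. A given active set thus arises from at most $\binom{\lfloor J/4\rfloor}{k}$ of the $\binom Jk$ families. It follows that $\mathcal N\ge4^k$. As $J$ is at least a positive power of $N$, this gives the lower bound on $\ln\mathcal N$.
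\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $D\ge D_N$, the assertions follow from Theorem~\ref{T2} and its symmetric version. It remains to treat $D\le D_N$ for one sequence $D_N\to\infty$ of our choice.

Take the two stars of Lemma~\ref{Lcount}, and let $u_0=(1+a)/2$. Assign the value $u_0$ to the center of the first star, $u_0+1/m$ to its leaves, and $0$ to all other nodes. For large $m$, this is a subsolution whenever $D\le mf(u_0+1/m)$. By symmetry, the second star gives a supersolution that is below $a$ at its center and equals $1$ outside the star. Principle (P) yields a stable nonuniform state for all $D\le c_0m$, where $c_0>0$ depends only on $a$. Since the stars exist whp for each fixed $m$, they also exist whp for some slowly growing sequence $m_N\to\infty$. We take $D_N=c_0m_N$.
\end{proof}

\section*{Discussion}

The mean-field approximation excludes all patterns once $D\ge1/3$, whatever the size of the network. We have shown that the true threshold diverges as $(\ln N/\gamma_*)^2$. At strong diffusion, the mean-field picture is correct for almost all nodes, but it misses domains of the order of $\sqrt D$ nodes that are nearly detached from the rest. These domains occur with density $e^{-(\gamma+o(1))\sqrt D}$, and the threshold is reached when the network becomes too small to contain one. Pinning in this regime is a collective property of a whole subtree and cannot be read from the degree of the node where the front stops.

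The law has the same form for ER networks and for the scale-free networks \eqref{pij}, even if the variance of the degrees is infinite. The supremum in \eqref{H} is determined by values of $z$ bounded away from $1$, so hubs enter it with exponentially small weights. The preferential-attachment networks simulated in \cite{kkm} are not of the form \eqref{pij} and are not covered by the theorems. With at least two links per new node, such networks have a conductance bounded away from zero \cite{mps}, and the spectral criterion then gives a bounded threshold.

The results are asymptotic, and no finite-size corrections have been obtained. We have no closed form for $\gamma$, although \eqref{bounds} determines $\gamma_*$ within a factor of two for every admissible weight distribution. For ER networks with $a=0.2$, it gives $0.8<\gamma_*<1.2$ at $c=1.5$, and $17<\gamma_*<25$ at $c=7$. The networks with $c=7$ and $N\le500$ used in \cite{kkm} are therefore far too small to display the divergence. It should be much easier to observe when the mean degree is low.

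\section*{Methods}

{\bf Bistable dynamics}. System \eqref{model} is cooperative, so it preserves the componentwise order. The states above a subsolution, and those below a supersolution, form forward invariant sets. Suppose that a stationary state $u$ lies above a subsolution $v$ and $u_i=v_i$ at some node. Then $0\ge F_i(u)-F_i(v)=D\sum_jT_{ij}(u_j-v_j)$, so equality holds at all neighbors and hence everywhere. The same applies to supersolutions.

The system is the gradient flow of the energy
\begin{equation}\label{energy}
\mathcal F(u)=\frac D2\sum_{\rm links}(u_i-u_j)^2-\sum_i\int_0^{u_i}f .
\end{equation}
The leading terms $-u_i^3$ of the stationary equations have no common nontrivial complex zero. By B\'ezout's theorem, there are at most $3^n$ stationary states. Consequently, every solution converges, and every local minimum of $\mathcal F$ is asymptotically stable.

To prove (P), minimize $\mathcal F$ over the box between the subsolution and the supersolution. The box is forward invariant, so the minimizer is stationary. By the first paragraph, it lies in the interior of the box. It is thus a local minimum.

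\medskip
{\bf The variational problem}. The function $g$ is increasing and strictly convex, with $g(0)>0$, $g'(0)>0$, $g(1)=1$ and $g'(1-)>1$. Hence $g-zg'$ decreases through zero at a point $z_0\in(0,1)$. At this point, $z/g(z)$ attains its maximum, which exceeds $1$. Both terms in the bracket in \eqref{H} decrease for $z>z_0$, so the supremum can be restricted to $z\le z_0$. There the bracket is affine in $y$, with slope $-\ln(zg'/g)\ge0$. Thus $H$ is finite, convex, lower semicontinuous and nondecreasing on $[0,1]$. In particular, it is continuous, and $I=\ln(z_0/g(z_0))>0$. For ER networks, $g=e^{c(z-1)}$, the optimal $z$ is $(1-y)/c$, and $H(y)/y$ is minimal at $y=1-\mu$.

If $a$ is lowered and $w$ is kept, then $\Phi$ increases, and $y$ can be lowered so that $y\Phi$ is unchanged. Hence $\gamma(a)$ is nondecreasing.

For the lower bound in \eqref{bounds}, put $\sigma=(1-a)^2/4$ and $y_0=I/\lambda$. Then $f(w)\le\sigma w$ and $H(y)\ge\lambda\max(y_0,y)$. Write $w=r\cos\varphi$ and $\Phi=\sqrt{\sigma/y_0}\,r\sin\varphi$. Along a profile, $\varphi$ goes from $0$ to $\pi/2$, while
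\[
\varphi'\le\sqrt{\sigma/y_0}\,\big(y_0\cos^2\varphi+y\sin^2\varphi\big)\le\sqrt{\sigma/(I\lambda)}\;H(y).
\]
Integration gives the bound.

For the upper bound, let $y_*$ minimize $H(y)/y$, so that $I\le\lambda y_*$. Put $P=-\int_0^af=a^3(2-a)/12$. Start at $w(0)=u_0=(1+a)/2$, where $f(u_0)=\sigma u_0$. Use $y=0$ until $\Phi=p+\sqrt{2P/y_*}$, with $p>0$, and use $y=y_*$ afterwards. In the second stage, $y_*\Phi^2/2+\int_0^wf$ is conserved, so $\Phi\ge p$ until $w$ reaches zero. Therefore
\[
\gamma\le\frac{I\big(p+\sqrt{2P/y_*}\big)}{\sigma u_0}+\frac{\lambda u_0}p .
\]
The choice $p=u_0\sqrt{\lambda\sigma/I}$ and the inequality $I/\sqrt{y_*}\le\sqrt{I\lambda}$ yield \eqref{bounds}.

\medskip
{\bf Networks}. The model \eqref{pij} is the rank-one case of \cite{bjr}, with the kernel $\kappa\kappa'/\langle\kappa\rangle$. We use the following results of that paper (Sections 3.1, 3.2 and 16.4). If $\langle\kappa^2\rangle>\langle\kappa\rangle$, the largest component has $(\zeta+o(1))N$ nodes in probability, with $\zeta>0$, and all other components have $o(N)$ nodes. For each $\beta>0$ there is $\eta>0$ such that whp, after the deletion of any $\eta N$ links, a component with at least $(\zeta-\beta)N$ nodes remains. Deleting $\partial S$ shows that one of $S$ and $G\setminus S$ must then contain almost all of $G$, which gives (N1). For ER networks, this property goes back to \cite{lm}.

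To prove (N2), note that $e(S)$ is dominated by a Poisson variable with mean $\kappa(S)^2/2\Omega$. Take $C_1\ge\max(4,3/\kappa_{\min})$. For $|S|=m$,
\[
\mathbb P\big(e(S)\ge C_1\kappa(S)\big)\le\Big(\frac{e\,\kappa(S)}{2C_1\Omega}\Big)^{C_1\kappa(S)}\le\Big(\frac m{eN}\Big)^{3m},
\]
because the middle expression decreases in $\kappa(S)\in[\kappa_{\min}m,\Omega]$. There are at most $(eN/m)^m$ such sets, and $\sum_{m=1}^N(m/eN)^{2m}\to0$. So (N2) holds with $C=C_1+1/\kappa_{\min}$.

We also need a bound on the probability of a small boundary. The weights are uniformly integrable. Hence $\max_i\kappa_i=o(N)$, and nodes of bounded weight carry all but an arbitrarily small fraction of $\Omega$. If $j$ is such a node, then $p_{ij}=(1-o(1))\kappa_i\kappa_j/\Omega$ uniformly in $i$. So, for each small $\theta>0$, there is $\alpha>0$ such that $\sum_{i\in S,j\notin S}p_{ij}\ge(1-\theta)\kappa(S)$ whenever $|S|\le\alpha N$ and $N$ is large. Markov's inequality for $\theta^{|\partial S|}$ gives
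\begin{equation}\label{boundary}
\mathbb P(|\partial S|\le b)\le\theta^{-b}e^{-(1-2\theta)\kappa(S)} .
\end{equation}
This event is independent of the links inside $S$. Finally, the functions $g_N(z)=\Omega^{-1}\sum_i\kappa_ie^{-\kappa_i(1-z)}$ and $g_N'$ converge to $g$ and $g'$, uniformly on compact subsets of $[0,1)$.

\medskip
{\bf Counting thin sets} (Lemma~\ref{Lcount}(a)). Choose $\theta$ with $z_0+4\theta<1$ and $g(z_0+4\theta)<z_0$. Take $\alpha$ as in \eqref{boundary}, and choose $\eta$ with $\theta^{-\eta}\le e^\theta$. By the weighted Cayley formula, a set $S$ of $m$ nodes is connected with probability at most $\Omega^{1-m}\kappa(S)^{m-2}\prod_{i\in S}\kappa_i$. Use \eqref{boundary} together with
\[
\kappa(S)^{m-1}\le m!\,z_0^{-m}e^{z_0\kappa(S)},\qquad 1\le e^{\theta(\kappa(S)-KR)} .
\]
The sum over the nodes of $S$ then factorizes, and
\[
\mathbb EZ_R\le\Omega\,e^{-\theta KR}\sum_{m\ge1}\Big(\frac{g_N(z_0+4\theta)}{z_0}\Big)^m=O\big(Ne^{-\theta KR}\big).
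\]
Take $K=(\gamma+3)/\theta$. Markov's inequality and summation over $R\ge R_N$ prove (a).

\medskip
{\bf Counting traps} (Lemma~\ref{Lcount}(b)). A trap has at most $KR/\kappa_{\min}$ nodes. Extend its path to a spanning tree. For each node off the path, call its neighbor in the direction of the path its parent. The structure is specified by the following data:
\begin{itemize}
\item the numbers $m_j$ and $\ell_j$;
\item for each block, the ordered list of its $\ell_j$ path nodes and the unordered set of its $k_j=m_j-\ell_j$ other nodes;
\item the way the path passes between blocks, which it does at most $b$ times;
\item the at most $b$ nodes whose parents lie in other blocks;
\item the parents.
\end{itemize}
The first, third and fourth items allow $R^{O(1)}$ choices, since $b$ and $\delta$ are fixed. Use $p_{ij}\le\kappa_i\kappa_j/\Omega$ and sum over the parents. The total probability of the trees with the other data fixed is at most
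\[
R^{O(1)}\,\Omega^{1-|S|}\prod_{i\text{ on path}}\kappa_i^2\prod_{i\text{ off path}}\kappa_i\ \prod_j\kappa(B_j)^{k_j}.
\]
Multiply this by \eqref{boundary}, with a new small $\theta$, and use $\kappa(B_j)^{k_j}\le k_j!\,z_j^{-k_j}e^{z_j\kappa(B_j)}$ with $0<z_j\le z_0$. The factorials are cancelled when we sum over unordered sets. For given $m_j$ and $\ell_j$, the expected number of nodes in traps is therefore at most
\[
NR^{O(1)}\prod_jg_N'(z_j+2\theta)^{\ell_j}\Big(\frac{g_N(z_j+2\theta)}{z_j}\Big)^{k_j}.
\]
If $\theta$ is small and $N$ is large, replacing $g_N(z_j+2\theta)$ and $g_N'(z_j+2\theta)$ by $g(z_j)$ and $g'(z_j)$ costs a factor of at most $e^{\varepsilon R/2}$, uniformly in the $z_j$. The infimum of the resulting product over the $z_j$ is
\[
\exp\Big[-\sum_jm_jH(\ell_j/m_j)\Big]\le e^{-(\gamma-\varepsilon)R}.
\]
Thus the expectation is at most $Ne^{-(\gamma-2\varepsilon)R}$ for large $R$. Markov's inequality and summation over $R\ge R_N$ prove (b).

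\medskip
{\bf Counting chains} (Lemma~\ref{Lcount}(c)). The Taylor coefficients of $g$ and $g'$ at zero are
\[
g_d=\frac{\langle\kappa^{d+1}e^{-\kappa}\rangle}{d!\,\langle\kappa\rangle},\qquad
g^*_d=\frac{\langle\kappa^{d+2}e^{-\kappa}\rangle}{d!\,\langle\kappa\rangle}.
\]
Describe block $j$ by an ordered forest whose $\ell_j$ roots are the spine nodes. Its \emph{value} is the product of a factor $g_d^*$ for each root with $d$ children and a factor $g_d$ for each other node with $d$ children.

We first bound the total value of suitable forests by exponential tilting. Choose $z\in(0,z_0)$ with
\[
\frac{zg''(z)/g'(z)}{1-zg'(z)/g(z)}=\frac{1-y_j}{y_j}.
\]
This is possible because the left side runs from $0$ to $\infty$. Let $\tilde g$ and $\tilde g^*$ be the series of $g$ and $g'$ truncated at degree $B$. Generate a random forest in which a root has $d\le B$ children with probability $g_d^*z^d/\tilde g^*(z)$, and any other node with probability $g_dz^d/\tilde g(z)$. As $B\to\infty$, the mean number of descendants of a root tends to $(1-y_j)/y_j$. Let $k$ be the number of nodes other than the roots. By the law of large numbers, for large $B$ and $R$, the ratio $k/R$ lies within any prescribed distance of $(1-y_j)h$ with probability at least $1/2$.

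The value of a forest equals its probability times $\tilde g^*(z)^{\ell_j}(\tilde g(z)/z)^k$. By \eqref{H}, $g'(z)^{y_j}(g(z)/z)^{1-y_j}\ge e^{-H(y_j)}$. Hence, for a large fixed $B$, the forests with an allowed block size and at most $B$ children per node have a total value of at least
\[
\exp\big[-hRH(y_j)-\varepsilon R/(8q)\big].
\]

We now use the standard two-round exposure of the links. Represent the network as the union of independent networks $G_1$ and $G_2$, obtained by multiplying the exponent in \eqref{pij} by $1-\theta$ and by $\theta$. Let $X$ be the number of components of $G_1$ that have the shape of a chain and contain only weights below a large constant $B'$. A given labeled tree $S$ with such weights is a component of $G_1$ with probability at least
\[
e^{-\kappa(S)}\prod_{ij\in\text{tree}}\frac{(1-2\theta)\kappa_i\kappa_j}\Omega .
\]
Sum over the labelings of each ordered shape, dividing by $d!$ for each node with $d$ children. Each node then contributes its factor $g_d$ or $g_d^*$, up to a multiplier arbitrarily close to one if $B'$ and $N$ are large and $\theta$ is small. Requiring distinct labels changes each factor by only $O(R/N)$. There is also an overall factor $\Omega$, and the two ends of the spine cost a constant. A component is counted $O(R^2)$ times, since the ends of the spine determine the chain structure. Therefore
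\[
\mathbb EX\ge Ne^{-(\gamma+5\varepsilon/4)R}.
\]

Two different overlapping sets cannot both be components. For disjoint sets, the two events are independent up to a factor $1+O(R^2/N)$, which comes from the pairs of nodes between them. By Chebyshev's inequality, $X\ge\mathbb EX/2$ except with probability $O(1/\mathbb EX+R^2/N)$.

For small $\theta$, whp $G_1$ has a component of size proportional to $N$, and this component lies in $G$. Condition on $G_1$. A component $S$ counted by $X$ becomes a chain in $G$ if its only link in $G_2$ joins the last spine node to this large component. This has probability at least $\mathrm{const}\cdot\theta e^{-\theta\kappa(S)}$, which exceeds $e^{-\varepsilon R/4}$ if $\theta B'$ is small and $R$ is large. These events are again pairwise independent up to a factor $1+O(R^2/N)$. A second use of Chebyshev's inequality gives at least $Ne^{-(\gamma+2\varepsilon)R}$ chains.

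For $R\le\ln N/(\gamma+3\varepsilon)$, the failure probabilities in both applications are bounded by a negative power of $N$. They can thus be summed over $R$, which proves (c). The same two rounds apply to a fixed star, for which $\mathbb EX$ is of order $N$. This completes the proof of Lemma~\ref{Lcount}.

\end{document}
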